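\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\id}{\operatorname{id}}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.3em}

\begin{document}

\title[A short proof of the $c=1$ classification]{A Short Proof of the Classification of Strongly Rational Vertex Operator Algebras with $c=\widetilde c=1$}
\author{Claude}
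\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a strongly rational vertex operator algebra with $c=\widetilde c=1$ is $V_L$ or $V_L^+$ for a rank-one even lattice $L$, or one of $V_{A_1}^{A_4}$, $V_{A_1}^{S_4}$, $V_{A_1}^{A_5}$. If the algebra has no weight-one vector, one linear relation between character coefficients forces some module to contain the Virasoro module $L(1,1)$. That module produces a lattice extension of which the algebra is a finite orbifold.
\end{abstract}

\maketitle

\section{Introduction}

Rational vertex operator algebras of central charge one have long been expected to be orbifolds of rank-one lattice algebras by finite groups. Kiritsis \cite{Kiritsis} studied their characters using the Serre--Stark theorem, and Dong and Jiang characterized several of the expected algebras; see \cite{DJA4} and the references there. Three classifications appeared in 2026. Gannon and Rayhaun \cite{GR} assume that every irreducible module other than the algebra itself has positive conformal weight. Carpi, Gaudio and Giorgetti \cite{CGG} assume that the algebra is a direct sum of highest-weight Virasoro modules. S.~Xu \cite{SXu} assumes only that the effective central charge is one. His proof starts from Kiritsis's list of characters, in the form \cite[Theorem~2.9]{DJA4}, and reconstructs the algebra from each entry in turn.

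Our purpose is to prove Xu's theorem by one short argument that treats all cases together. \emph{Strongly rational} will mean simple, rational, $C_2$-cofinite, self-contragredient and of CFT type. The effective central charge is $\widetilde c=c-24\lambda_{\min}$, where $\lambda_{\min}$ is the smallest conformal weight of an irreducible module. We put $A_1=\sqrt2\,\Z$, and $A_4,S_4,A_5$ denote the polyhedral subgroups of $\Aut(V_{A_1})\cong\PSL_2(\C)$.

\begin{thm}\label{thm:main}
A strongly rational vertex operator algebra $V$ with $c=\widetilde c=1$ is isomorphic to $V_L$ or $V_L^+$ for some positive-definite even lattice $L$ of rank one, or to $V_{A_1}^{A_4}$, $V_{A_1}^{S_4}$ or $V_{A_1}^{A_5}$.
\end{thm}

When $V_1\ne0$, a theorem of Dong and Mason says that $V$ is a lattice algebra. For $V_1=0$ the proof has three steps, and it rests on the integer
\[
\delta(M)=\dim M_4-\dim M_3-\dim M_2-\dim M_1+\dim M_0
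\]
attached to a module $M$.

First, the Serre--Stark theorem and Poisson summation show that a nonnegative combination of the numbers $\delta(M)$, with $M$ irreducible, vanishes, and that $\delta(V)$ enters it with a positive coefficient. Second, a count of Virasoro primary vectors in weights at most four shows that $\delta(V)>0$, and that $\delta(M)<0$ is possible only if $M$ or its contragredient contains $L(1,1)$. So some irreducible module contains $L(1,1)$. Third, the null vector of $L(1,1)$ forces the fusion square of this module to have integer weights. The module therefore generates a symmetric category, and Deligne's theorem yields an extension $W$ with $W_1\ne0$ and $V=W^K$ for a finite group $K$. Now Dong--Mason applies to $W$.

The closest earlier proof is that of Gannon and Rayhaun, and the ending just described is theirs: extend along a Tannakian subcategory, recognize a lattice algebra, and list the finite groups. They obtain the subcategory from the theta expansion of the vacuum character, Galois symmetry, and a criterion for the integer-weight modules to form a Tannakian category. What is new here is the way we find the subcategory. It needs neither Galois symmetry nor that criterion, and it does not need their positivity hypothesis, so modules of conformal weight zero are allowed. Unlike \cite{SXu}, we use no list of characters, no invariant theory, and no vertex tensor category other than $\Rep V$.

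Several ingredients have precedents. Applying Serre--Stark at $c=1$ is Kiritsis's idea. The role of degenerate Virasoro modules goes back to Carpi \cite{Carpi} and to F.~Xu's spectrum condition \cite{FXu}, which is deduced from Serre--Stark in \cite{CGG}. Those works look for a degenerate module inside the algebra, whereas we look for $L(1,1)$ inside a module. Dimension counts at the first singular vector also occur in \cite{SXu}. Lemma~\ref{lem:indicial} is the usual null-vector computation of \cite{BPZ}; compare \cite{Milas}.

Section~\ref{sec:conventions} states the published results that we use. The three steps occupy Sections~\ref{sec:sumrule}, \ref{sec:currents} and~\ref{sec:extension}, and Section~\ref{sec:final} completes the proof.

\section{Conventions and standard results}\label{sec:conventions}

Throughout, $V$ is strongly rational and modules are ordinary. We write $M_h$ for a weight space and $M'$ for the contragredient. The irreducible $V$-modules are $M^0=V,M^1,\dots,M^p$. The weights of $M^j$ lie in $\lambda_j+\Z_{\ge0}$, where the conformal weight $\lambda_j$ is rational \cite{Zhu,DLM}. For $c=1$, the condition $\widetilde c=1$ thus says that no module has a negative weight.

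\subsection{Modules and invariant forms}

\begin{prop}\label{prop:basic}
The following hold.
\begin{enumerate}
\item \cite{HuangRigid} The category $\Rep V$ of $V$-modules is a modular tensor category with duals $M'$ and twist $e^{2\pi iL_0}$. If $\Y_\boxtimes$ denotes the universal intertwining operators, the braiding $\R$ satisfies
\[
\R\,\Y_\boxtimes(a,z)b=e^{zL_{-1}}\Y_\boxtimes(b,e^{\pi i}z)a.
\]
\item \cite[Proposition~11.9]{DL} A nonzero intertwining operator $\Y$ among irreducible modules satisfies $\Y(a,z)b\ne0$ for all nonzero $a,b$.
\item \cite[Section~3]{Li} If $x$ is a vector in a module $M$ and $L_{-1}x=0$, then $v\mapsto v_{-1}x$ is a module map $V\to M$. In particular, $L_{-1}$ is injective on $M^j$ for $j\ne0$.
\item \cite[Theorem~3.1]{Li} Let $W$ be any vertex operator algebra, and let $\varepsilon$ be a linear functional on $W_0$ vanishing on $L_1W_1$. Then $W$ has a symmetric invariant bilinear form with $(\one,a)=\varepsilon(a)$ for $a\in W_0$. Its radical is an ideal, and distinct weight spaces are orthogonal.
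\end{enumerate}
\end{prop}

\subsection{Symmetric categories and extensions}

\begin{thm}[Deligne {\cite{Deligne}; see \cite[Section~9.9]{EGNO}}]\label{thm:deligne}
A symmetric fusion category over $\C$ is equivalent to the category of representations of a finite group on finite-dimensional super vector spaces, with a fixed central element of order at most two acting as the parity operator.
\end{thm}

Every simple object of such a category is therefore even or odd. The even objects form a fusion subcategory braided equivalent to $\Rep K$ for a finite group $K$. If $X$ is a nonzero odd object, then $X\boxtimes X$ is even and its braiding, being minus the flip, has eigenvalue $-1$.

\begin{thm}\label{thm:extensions}
The following hold.
\begin{enumerate}
\item \cite[Theorem~3.2 and Remark~3.3]{HKL} Commutative associative algebras in $\Rep V$ with injective unit and trivial twist are the same as vertex operator algebras $W\supset V$ with the same conformal vector. The multiplication $W\boxtimes W\to W$ is the morphism induced by the vertex operator of $W$.
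\item \cite[Theorem~1.2(1)]{McRae} If such a $W$ is simple and of CFT type, and its categorical dimension in $\Rep V$ is nonzero, then $W$ is strongly rational.
\end{enumerate}
\end{thm}

\subsection{Modular invariance and forms of weight one half}

Let $q=e^{2\pi i\tau}$ and $\chi_j(\tau)=\operatorname{tr}_{M^j}q^{L_0-c/24}$.

\begin{thm}[\cite{Zhu,HuangVerlinde,DLN}]\label{thm:modular}
The $\chi_j$ are holomorphic on the upper half-plane, their span is stable under $SL_2(\Z)$, and they are invariant under a principal congruence subgroup. Moreover, $\chi_j(-1/\tau)=\sum_kS_{jk}\chi_k(\tau)$ for a symmetric matrix $S$.
\end{thm}

Put $\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$ and $\vartheta=\sum_{n\in\Z}q^{n^2}$. Both are unary theta series, and $\eta/\vartheta$ is invariant under a principal congruence subgroup \cite[Section~2]{Shimura}.

\begin{thm}[Serre--Stark {\cite[Theorem~A]{SS}}]\label{thm:SS}
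Let $4\mid\ell$. Let $g$ be holomorphic on the upper half-plane and, in weight $1/2$, at all cusps, and suppose that $g/\vartheta$ is invariant under $\Gamma_1(\ell)$. Then $g$ is a finite sum of series
\[
\vartheta_{\psi,t}(\tau)=\sum_{n\in\Z}\psi(n)q^{tn^2},
\]
with $\psi:\Z\to\C$ periodic and $t$ a squarefree positive integer.
\end{thm}

Serre and Stark use Dirichlet characters $\psi$ and allow $t$ to have square factors. We have absorbed these factors and the scalar coefficients into $\psi$.

\subsection{Virasoro modules at central charge one}

Let $V(1,h)$ be the Verma module of central charge one with generator $v_h$, and let $L(1,h)$ be its simple quotient. Set
\[
D=L_{-1}^3-4L_{-2}L_{-1}+2L_{-3}.
\]

\begin{prop}[{\cite{KR}; see \cite[Proposition~2.1]{Milas}}]\label{prop:verma}
Let $h\in\Z_{\ge0}$. If $h$ is not a square, then $V(1,h)$ is irreducible. The singular vectors of $V(1,m^2)$ form one line in each weight $(m+j)^2$, $j\ge0$. Hence, up to scalars, the only singular vectors of positive level and weight at most four in these modules are
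\[
L_{-1}v_0,\qquad DL_{-1}v_0,\qquad Dv_1.
\]
The conformal vector of a vertex operator algebra with $c=1$ generates $L(1,0)$, whose character is $(1-q)/\eta$.
\end{prop}

\subsection{Rank-one lattice vertex operator algebras}

\begin{thm}[Dong--Mason {\cite[Theorems~1--3]{DM}}]\label{thm:DM}
If $W$ is strongly rational, then $W_1$ is a reductive Lie algebra of rank at most $\widetilde c(W)$. If this rank equals both $\widetilde c(W)$ and $c(W)$, then $W\cong V_L$ for a positive-definite even lattice $L$ of the same rank.
\end{thm}

For $L$ of rank one, the torus $T=\Hom(L,\C^\times)\cong\C^\times$ acts on $V_L$ through the $L$-grading. The standard lift $\theta$ of $-1$ is an involution which inverts $T$, and $V_L^+=V_L^{\langle\theta\rangle}$.

\begin{prop}[\cite{DG,DN}]\label{prop:aut}
If $L\not\cong A_1$, then $\Aut(V_L)=T\rtimes\langle\theta\rangle$. If $L=A_1$, then $\Aut(V_L)\cong\PSL_2(\C)$, and $T\rtimes\langle\theta\rangle$ is the normalizer of a maximal torus.
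\end{prop}

\section{The \texorpdfstring{$c=1$}{c=1} sum rule}\label{sec:sumrule}

From now on $c(V)=\widetilde c(V)=1$. For a graded space $M$ with finite-dimensional weight spaces and nonnegative weights, define $a_h(M)$ and $\delta(M)$ by
\[
\prod_{n\ge1}(1-q^n)\sum_h(\dim M_h)q^h=\sum_ha_h(M)q^h,
\qquad
\delta(M)=a_4(M)-a_1(M).
\]
The product is $1-q-q^2+O(q^5)$, so this is the $\delta$ of the introduction. It is additive in exact sequences, and it vanishes if $M$ has no integer weight.

\begin{prop}\label{prop:sumrule}
There are real numbers $\kappa_0>0$ and $\kappa_1,\dots,\kappa_p\ge0$ with
\[
\sum_{k=0}^p\kappa_k\,\delta(M^k)=0.
\]
\end{prop}

\begin{proof}
Put $f_j=\eta\chi_j=\sum_{h\ge0}a_h(M^j)q^h$. Its constant term is $d_j=\dim M^j_0$, and
\begin{equation}\label{eq:S}
(\tau/i)^{-1/2}f_k(-1/\tau)=\sum_jS_{kj}f_j(\tau).
\end{equation}
Set $\kappa_k=\sum_jS_{kj}d_j$. Taking $\tau=iy$ with $y\to\infty$ gives, for some $\epsilon>0$,
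\[
y^{-1/2}f_k(i/y)=\kappa_k+O(e^{-\epsilon y}).
\]
The left side is positive, so $\kappa_k\ge0$. Since $V\supset L(1,0)$, we have $f_0(i/y)\ge1-e^{-2\pi/y}$, which does not decay exponentially. Hence $\kappa_0>0$.

Now let $g=\sum_jd_jf_j$. A module with $d_j\ne0$ has integer weights, so $g(\tau+1)=g(\tau)$. By Theorem~\ref{thm:modular}, $g/\vartheta$ is also invariant under some $\Gamma(\ell)$ with $4\mid\ell$, and hence under $\Gamma_1(\ell)$. Every weight-$1/2$ transform of $g$ by $SL_2(\Z)$ is a combination of the $f_j$, which have no negative exponents. So $g$ is holomorphic at the cusps, and Theorem~\ref{thm:SS} writes it as a sum of series $\vartheta_{\psi,t}$.

If $\psi$ has period $P$, Poisson summation gives
\[
(\tau/i)^{-1/2}\vartheta_{\psi,t}(-1/\tau)
=\frac1{P\sqrt{2t}}\sum_{l\in\Z}\widehat\psi(l)\,q^{l^2/(4tP^2)},
\]
where $\widehat\psi(l)=\sum_{n\bmod P}\psi(n)e^{2\pi inl/P}$. For $t>1$, neither $q$ nor $q^4$ occurs on the right. For $t=1$, they come from $l=\pm2P$ and $l=\pm4P$, and $\widehat\psi(l)=\widehat\psi(0)$ at all four values. In either case $q$ and $q^4$ have equal coefficients. The same is therefore true of
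\[
(\tau/i)^{-1/2}g(-1/\tau)=\sum_k\kappa_kf_k(\tau),
\]
where we used \eqref{eq:S} and the symmetry of $S$. This is the assertion.
\end{proof}

\section{Virasoro primaries and degenerate currents}\label{sec:currents}

\subsection{Counting primaries up to weight four}

In this subsection $N=\bigoplus_{n\ge0}N_n$ is a Virasoro module of central charge one, with $N_n$ the finite-dimensional $L_0$-eigenspace of eigenvalue $n$. On its graded dual $N'$, the operator $L_n$ acts as the transpose of $L_{-n}$. Let $P_n(N)$ be the space of primary vectors in $N_n$, that is, of vectors killed by $L_1$ and $L_2$.

The commutation relations give, for every $w\in N_1$,
\begin{equation}\label{eq:LD}
L_1Dw=D\,L_1w,\qquad L_2Dw=(9L_{-1}^2-12L_{-2})\,L_1w.
\end{equation}
In particular, $D$ maps $P_1(N)$ into $P_4(N)$.

\begin{defi}
A \emph{degenerate current} is a nonzero $J\in P_1(N)$ with $DJ=0$, that is, a highest-weight vector of a copy of $L(1,1)$. We say that $N$ satisfies $(*)$ if it contains no degenerate current and $L_{-1}$ is injective on $N_0$.
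\end{defi}

\begin{lem}\label{lem:free}
If $N$ satisfies $(*)$, then $a_i(N)=\dim P_i(N')$ for $0\le i\le4$.
\end{lem}

\begin{proof}
Let $N^i$ be the submodule generated by $N_0,\dots,N_i$, with $N^{-1}=0$. Put $H_i=N_i/\sum_{n>0}L_{-n}N_{i-n}$, so that $H_i^*=P_i(N')$. The module $N^i/N^{i-1}$ is generated by its lowest weight space $H_i$, so there is a surjection
\[
\rho_i:V(1,i)\otimes H_i\longrightarrow N^i/N^{i-1}.
\]
It suffices to show that each $\rho_i$ is injective in weights at most four, since then
\[
\sum_n(\dim N_n)q^n\equiv\prod_{n\ge1}(1-q^n)^{-1}\sum_i(\dim H_i)q^i\pmod{q^5}.
\]

A nonzero vector of lowest weight in $\ker\rho_i$ is singular and has positive level. By Proposition~\ref{prop:verma}, a failure of injectivity therefore gives one of the following:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item a nonzero $x\in N_0$ with $L_{-1}x=0$;
\item a nonzero $x\in N_0$ with $DL_{-1}x=0$;
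\item a vector $w\in N_1\setminus L_{-1}N_0$ with $Dw\in N^0$.
\end{enumerate}
Condition $(*)$ excludes (a). It also excludes (b), where $L_{-1}x$ would be a degenerate current. Thus $N^0\cong V(1,0)\otimes N_0$ in weights at most four.

Suppose that (c) holds. By the Poincar\'e--Birkhoff--Witt theorem,
\[
Dw=DL_{-1}x_0+L_{-4}x_1+L_{-2}^2x_2+L_{-3}L_{-1}x_3+L_{-2}L_{-1}^2x_4
\]
with all $x_i\in N_0$. Replacing $w$ by $w-L_{-1}x_0$, we may assume $x_0=0$. Put $y=L_1w$, and apply $L_1$ and $L_2$ using \eqref{eq:LD}:
\begin{align*}
2L_{-3}y-4L_{-2}L_{-1}y+L_{-1}^3y
&=L_{-3}(5x_1+3x_2)\\
&\quad+L_{-2}L_{-1}(6x_2+4x_3+2x_4)+3L_{-1}^3x_4,\\
-12L_{-2}y+9L_{-1}^2y
&=L_{-2}(6x_1+9x_2)+L_{-1}^2(5x_3+\tfrac{17}2x_4).
\end{align*}
These are identities in $V(1,0)\otimes N_0$, so we may compare coefficients. The coefficients of $L_{-3}$, $L_{-2}$, $L_{-1}^3$ and $L_{-2}L_{-1}$ give
\[
x_1=2y,\qquad x_2=-\tfrac83y,\qquad x_4=\tfrac13y,\qquad x_3=\tfrac{17}6y.
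\]
The coefficient of $L_{-1}^2$ then reads $9y=17y$. So $y$ and all the $x_i$ vanish, and $w$ is a degenerate current. This contradicts $(*)$.
\end{proof}

\begin{lem}\label{lem:positive}
If both $N$ and $N'$ satisfy $(*)$, then $\delta(N)\ge0$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:free}, applied to $N'$, gives
\[
\delta(N)=\delta(N')=\dim P_4(N)-\dim P_1(N).
\]
The map $D:P_1(N)\to P_4(N)$ is injective because $N$ has no degenerate current.
\end{proof}

\subsection{A module containing \texorpdfstring{$L(1,1)$}{L(1,1)}}

\begin{prop}\label{prop:current}
If $V_1=0$, then some irreducible $V$-module has integer weights and contains a degenerate current.
\end{prop}

\begin{proof}
The Virasoro module $V/L(1,0)$ and its dual vanish in weights zero and one, so both satisfy $(*)$. Since $\delta(L(1,0))=1$, Lemma~\ref{lem:positive} gives $\delta(V)\ge1$. By Proposition~\ref{prop:sumrule}, $\delta(M^k)<0$ for some $k\ne0$. This module has integer weights, and by Lemma~\ref{lem:positive} it or its contragredient violates $(*)$. Neither of the two is isomorphic to $V$, so $L_{-1}$ is injective on both by Proposition~\ref{prop:basic}(iii). One of them therefore contains a degenerate current.
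\end{proof}

\section{The symmetric subcategory and its extension}\label{sec:extension}

In this section $V_1=0$. Fix an irreducible module $M$ with integer weights and a degenerate current $J\in M$, as in Proposition~\ref{prop:current}.

\subsection{The fusion square}

\begin{lem}\label{lem:indicial}
Let $E$ be an irreducible module and $\Y$ a nonzero intertwining operator of type $\binom{E}{M\,M}$. Then
\[
\Y(J,z)J=z^ru+O(z^{r+1})
\]
with $0\ne u\in E_{r+2}$ and $r\in\{-2,-1,2\}$. In particular, $E$ has integer weights.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:basic}(ii), $\Y(J,z)J$ has a leading term $z^ru\ne0$, and $u$ has weight $r+2$. For $n\ge1$ and $x\in M$, the Jacobi identity gives
\[
\Y(L_{-n}x,z)=\sum_{i\ge0}\binom{1-n}{i}
\Bigl((-z)^iL_{-n-i}\Y(x,z)-(-z)^{1-n-i}\Y(x,z)L_{i-1}\Bigr).
\]
Apply this to $J$, which is primary of weight one, and use $\Y(x,z)L_{-1}J=(L_{-1}-\partial_z)\Y(x,z)J$. If $\Y(x,z)J=z^su'+O(z^{s+1})$, we obtain
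\[
\Y(L_{-n}x,z)J=(-1)^n(n-1-s)\,z^{s-n}u'+O(z^{s-n+1}).
\]
The coefficient of $z^{r-3}$ in $\Y(DJ,z)J=0$ is therefore $u$ times
\[
r(r-1)(r-2)-4r(2-r)+2(r-2)=(r-2)(r+1)(r+2).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:tannakian}
There is a fusion subcategory $\mathcal T\subset\Rep V$ with trivial twist which is braided equivalent to $\Rep K$ for a finite group $K$, and which contains an irreducible module $E$ with $E_1\ne0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:indicial}, the twist is trivial on $M\boxtimes M$ as well as on $M$. The balancing axiom gives $\R_{M,M}^2=\id$, that is, $M$ centralizes itself. Let $\mathcal C$ be the fusion subcategory generated by $M$. The objects centralizing a given object form a fusion subcategory \cite[Section~8.20]{EGNO}. Hence $M$ centralizes every object of $\mathcal C$, and so does every object of $\mathcal C$. Thus $\mathcal C$ is symmetric. Its twist is then multiplicative, and it is trivial on $M$ and $M'$, so it is trivial on $\mathcal C$.

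Let $\mathcal T\simeq\Rep K$ be the even part of $\mathcal C$ given by Theorem~\ref{thm:deligne}. If $M$ is even, take $E=M$. If $M$ is odd, there are an irreducible $E\in\mathcal T$ and a surjection $\pi:M\boxtimes M\to E$ with $\pi\R_{M,M}=-\pi$. By Proposition~\ref{prop:basic}(i), the operator $\Y=\pi\Y_\boxtimes$ satisfies
\[
\Y(J,z)J=-e^{zL_{-1}}\Y(J,-z)J.
\]
Its leading exponent $r$ is therefore odd. Lemma~\ref{lem:indicial} gives $r=-1$ and $E_1\ne0$.
\end{proof}

\subsection{The regular algebra}

\begin{prop}\label{prop:W}
There is a strongly rational vertex operator algebra $W$ with $c=\widetilde c=1$ and $W_1\ne0$, on which $K$ acts by automorphisms with $W^K=V$.
\end{prop}

\begin{proof}
The algebra of functions on $K$, with $K$ acting by left translation, is a commutative algebra in $\Rep K\simeq\mathcal T$. It contains every simple object, contains the unit object once, and has no nonzero proper ideal in $\Rep K$. Right translations act on it by algebra automorphisms, and their fixed subobject is the unit. The twist of $\mathcal T$ is trivial, so the categorical dimension of this algebra is $|K|$.

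By Theorem~\ref{thm:extensions}(i), it is a simple vertex operator algebra $W\supset V$ with an action of $K$ such that $W^K=V$. Also $\Hom_V(V,W)=\C$, and $W_1\ne0$ because $W$ contains $E$. Every $W$-module is a $V$-module, so none has a negative weight. By Theorem~\ref{thm:extensions}(ii), it remains to prove $W_0=\C\one$.

For $a,b\in W_0$ and $n\ge0$, the vector $a_nb$ has negative weight and so vanishes. Hence $W_0$ generates a commutative vertex subalgebra. This is a commutative associative algebra under $ab=a_{-1}b$, with derivation $L_{-1}$, and $W_0$ is a finite-dimensional subalgebra of it. Define $\varepsilon:W_0\to\C$ by
\[
\frac1{|K|}\sum_{\sigma\in K}\sigma a=\varepsilon(a)\one.
\]
Averaging commutes with $L_1$ and sends $W_1$ to $V_1=0$, so $\varepsilon(L_1W_1)=0$. The invariant form of Proposition~\ref{prop:basic}(iv) is nondegenerate because $W$ is simple. By invariance, its restriction to $W_0$ is $(a,b)=\varepsilon(ab)$.

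The nilradical $I$ of $W_0$ is $K$-stable, so averaging sends $I$ into $I\cap\C\one=0$. Thus $I$ is an ideal on which $\varepsilon$ vanishes, and nondegeneracy gives $I=0$. Consequently $W_0$ is spanned by idempotents. A derivation of a commutative algebra kills idempotents, so $L_{-1}W_0=0$. Proposition~\ref{prop:basic}(iii) now embeds $W_0$ in $\Hom_V(V,W)=\C$.
\end{proof}

\section{Lattice orbifolds and the proof of the main theorem}\label{sec:final}

\subsection{Finite orbifolds of rank-one lattice algebras}

\begin{lem}\label{lem:orbifolds}
Let $L$ be a positive-definite even lattice of rank one, and let $K\le\Aut(V_L)$ be finite. Then $V_L^K$ is isomorphic to one of the algebras in Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
A finite subgroup of $\PSL_2(\C)$ is conjugate to $A_4$, to $S_4$, to $A_5$, or into the normalizer of a maximal torus. By Proposition~\ref{prop:aut}, we may therefore assume $K\le T\rtimes\langle\theta\rangle$. Then $K\cap T$ is the group of $n$-th roots of unity for some $n$, and it has fixed algebra $V_{nL}$. If $K\not\subset T$, then $K$ is generated by $K\cap T$ and an element $t\theta$ with $t\in T$. Conjugation by a square root of $t^{-1}$ fixes $K\cap T$ and carries $t\theta$ to $\theta$. In that case $V_L^K\cong V_{nL}^+$.
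\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V_1\ne0$, put $W=V$ and $K=1$. If $V_1=0$, take $W$ and $K$ from Proposition~\ref{prop:W}. In both cases $V=W^K$, where $W$ is strongly rational with $c=\widetilde c=1$ and $W_1\ne0$. By Theorem~\ref{thm:DM}, $W_1$ is reductive of rank at most one. Being nonzero, it has rank one, so $W\cong V_L$ with $L$ of rank one. Lemma~\ref{lem:orbifolds}, applied to the image of $K$ in $\Aut(V_L)$, finishes the proof.
\end{proof}

\begin{rmk}
The proof does not use the converse statement that the algebras in Theorem~\ref{thm:main} are strongly rational. In particular, it is independent of the rationality of $V_{A_1}^{A_5}$, which is the subject of \cite{SXuA5}.
\end{rmk}

\end{document}
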